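\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\begin{center}
{\LARGE Phase Transition in $q$-state Ferromagnets with Arbitrary Couplings. A Percolation Criterion and the Phase Diagram without Symmetry.\par}
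\vskip.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a $\Z_q$-invariant ferromagnet with arbitrary non-negative summable couplings orders at low temperature, uniformly in the site, if and only if Bernoulli percolation with the same couplings percolates uniformly. This extends a theorem of Affonso, Bissacot, Faria and Welsch from power laws on $\Z^d$, $d\geq2$, to all the couplings for which it is true. The bound on the temperature has optimal order, and the thermodynamic limits exist with no condition on the Fourier transform of the interaction. As an application, we remove the symmetry and find all translation-invariant Gibbs measures at low temperature, in every constant field, for every translation-invariant summable ferromagnetic pair interaction on $\Z^d$, $d\geq1$. The proofs replace contours by an entropy bound for an exploration of the spins.
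\end{abstract}

\section{Introduction}

The Potts and Clock models \cite{Potts} are the basic ferromagnets with finitely many states, and there are two standard ways to show that such a system orders. One relies on positivity. If the interaction is positive semi-definite, Ginibre's inequalities \cite{Ginibre} make the order monotone in the couplings. For the Potts model, the random-cluster representation reduces the question to Bernoulli percolation \cite{ACCN}; see \cite{Haggstrom} for related equivalences on graphs of bounded degree. The percolation question has seen much recent progress, on general graphs \cite{EST}, on weighted graphs \cite{HST} and on the line \cite{WLCY}.

The other way, which needs no positivity, is the contour method of Peierls and of Pirogov and Sinai \cite{PS,Zahradnik}. Park \cite{Park} extended it to pair interactions decaying as $|x-y|^{-\alpha}$ with $\alpha>3d+1$. Building on the multiscale contours of \cite{FS,ABEH,ABM}, Affonso, Bissacot, Faria and Welsch \cite{ABFW} treated the Hamiltonians
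\begin{equation}\label{eq:source}
-\sum_{\{x,y\}}J_{xy}\,\varphi(\sigma_x-\sigma_y),\qquad \varphi:\Z_q\to\R,\quad \varphi(0)>\varphi(n)\ \text{ for } n\neq0,
\end{equation}
with $J_{xy}=J|x-y|^{-\alpha}$ on $\Z^d$, $d\geq2$, $\alpha>d$. Their main theorem says that, under the boundary condition $r$, the probability of $\sigma_0=r$ tends to $1$ as $\beta\to\infty$, uniformly in the volume. They obtain the thermodynamic limit when $\widehat\varphi\geq0$, and they propose extending Park's results to all $\alpha>d$.

In this paper we determine exactly which couplings satisfy the conclusion of that theorem, and then we drop the symmetry between the colors.

\medskip
\underline{\textit{The models}}: Let $V$ be a countably infinite set and $q\geq2$. By \emph{couplings} we mean any numbers $J_{xy}=J_{yx}\geq0$ with $J_{xx}=0$ and $\sum_yJ_{xy}<\infty$ for each $x\in V$. The formal Hamiltonian on $\Z_q^V$ is
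\begin{equation}\label{eq:H}
H(\sigma)=\sum_{\{x,y\}}J_{xy}\psi_{xy}(\sigma_x,\sigma_y)-\sum_xh_{x,\sigma_x},
\end{equation}
where $\psi_{xy}(a,b)=\psi_{yx}(b,a)$. We always assume ferromagnetism: for some $m\in(0,1]$,
\begin{equation}\label{eq:ferro}
\psi_{xy}(a,a)=0,\qquad m\leq\psi_{xy}(a,b)\leq1\quad\text{for }a\neq b .
\end{equation}
The interaction is \emph{symmetric} if $\psi_{xy}(a,b)$ depends on $a,b$ only through $a-b$. After adding a constant and rescaling $\beta$, every model \eqref{eq:source} is of this kind. For finite sets $A,D\Subset V$ put
\[
F_D=\sum_{x\in D,\,y\notin D}J_{xy},\qquad \kappa(A)=\inf\{F_D: A\subset D\Subset V\}.
\]

\underline{\textit{Percolation}}: Under $\PP_t$, each bond $\{x,y\}$ is open with probability $1-e^{-tJ_{xy}}$, independently. Let $\theta(t)=\inf_x\PP_t(x\leftrightarrow\infty)$, where $x\leftrightarrow\infty$ means that the open cluster of $x$ is infinite. The couplings \emph{percolate uniformly} if $\theta(t)>0$ for some $t$. Superposing independent samples gives $1-\theta(kt)\leq(1-\theta(t))^k$. So in this case we can fix $t_0$ and $\beta_0$ with
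\begin{equation}\label{eq:beta0}
\theta(t_0)\geq\frac34,\qquad \beta_0=\frac{80\,t_0}{m}\log\frac{192\,q}{m}.
\end{equation}
We write $\mu^r_{\Lambda,\beta}$ for the Gibbs measure in $\Lambda\Subset V$ with all outside spins equal to $r$.

\begin{theorem}\label{thm:main}
Consider a symmetric interaction with arbitrary couplings and $h=0$.
\begin{enumerate}
\item[(a)] If the couplings percolate uniformly and $\beta\geq\beta_0$, then for all $r\in\Z_q$ and $A,\Lambda\Subset V$,
\begin{equation}\label{eq:main}
\mu^r_{\Lambda,\beta}(\sigma_x\neq r\text{ for all }x\in A)\leq e^{-m\beta\kappa(A)/2}.
\end{equation}
In particular $\mu^r_{\Lambda,\beta}(\sigma_x\neq r)\leq e^{-m\beta/(2t_0)}$ for every $x$.
\item[(b)] Under the same hypotheses, the limits $\mu^r_\beta=\lim_{\Lambda\uparrow V}\mu^r_{\Lambda,\beta}$ exist and are $q$ distinct extremal Gibbs measures.
\item[(c)] Conversely, if $\inf_{x,\Lambda}\mu^r_{\Lambda,\beta}(\sigma_x=r)>1/q$ for some $\beta$, then the couplings percolate uniformly.
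\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Zd}
Let $V=\Z^d$, $d\geq2$, and suppose only that $J_{xy}\geq J>0$ for nearest neighbors. Then (a) and (b) hold with $t_0=2/J$, whatever the other couplings are.
\end{corollary}

The corollary contains Theorem 1.1 of \cite{ABFW}, with a threshold independent of $\alpha$ and $d$. It also contains Corollary 1.2 of \cite{ABFW}, without the hypothesis $\widehat\varphi\geq0$. For the Potts model, the equivalence between order and percolation is classical \cite{ACCN}; Theorem \ref{thm:main} extends it to every $\varphi$. In section \ref{sec:sharp} we show that uniformity in the site cannot be dropped, and that neither $\log q$ nor $\log(1/m)$ can be removed from \eqref{eq:beta0}.

\medskip
\underline{\textit{External Fields.}} For $v\in\R^q$ let $\osc(v)=\max_av_a-\min_av_a$. The symmetric phases survive any field that is dominated by the boundary energy.

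\begin{theorem}\label{thm:decay}
Parts (a) and (b) of Theorem \ref{thm:main} hold for every field $h_x=(h_{x,a})_{a\in\Z_q}$ such that
\begin{equation}\label{eq:field}
\sum_{x\in D}\osc(h_x)\leq\frac m{12}F_D\qquad\text{for all }D\Subset V.
\end{equation}
\end{theorem}

Without symmetry, a constant field has to be tuned for the phases to coexist. The next result is the Gibbs phase rule for these models. Ergodicity refers to the translations of $\Z^d$.

\begin{theorem}\label{thm:PS}
Let $V=\Z^d$, $d\geq1$. Let $J_{xy}$ and $\psi_{xy}$ be translation invariant, with $\psi$ not necessarily symmetric, and suppose that $\{x:J_{0x}>0\}$ generates $\Z^d$. Let $h_{x,a}=h_a$ with $h\in\R^q$.
\begin{enumerate}
\item[(a)] If the couplings percolate uniformly and $\beta\geq\beta_0$, there is a bi-Lipschitz bijection
\[
\lambda:\R^q/\R\one\longrightarrow\{v\in[0,\infty)^q:\min_av_a=0\}
\]
with the following property. In the field $h$ there is exactly one ergodic Gibbs measure for each color $a$ with $\lambda_a(h)=0$, and there are no others. The measure of color $a$ is extremal among all Gibbs measures and gives probability at least $1-m/24$ to $\{\sigma_0=a\}$. In particular, $q$ phases coexist at exactly one field $h^*$ modulo constants. Moreover, $\osc(h^*)\leq2\beta^{-1}\log q$.
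\item[(b)] Otherwise, the Gibbs measure is unique for every $\beta$ and every $h$.
\end{enumerate}
\end{theorem}

The hypothesis on $\{x:J_{0x}>0\}$ loses no generality, since the model splits into independent copies on the cosets of the subgroup that this set generates. For $d\geq2$ case (a) always occurs, because two linearly independent vectors with positive couplings span a square lattice. Thus, for the ferromagnets \eqref{eq:ferro}, the phase diagram is obtained for every $\alpha>d$, and indeed with no assumption on the decay beyond summability.

For $d=1$, case (a) includes the power laws with $1<\alpha\leq2$ \cite{NS}. More generally, Theorem 1 of the preprint \cite{WLCY} states that an Ising chain with summable non-negative couplings is magnetized at some finite $\beta$ if and only if
\begin{equation}\label{eq:chain}
\liminf_{N\to\infty}\frac1{\log N}\sum_{n\geq1}\min\{n,N\}\,J_{0n}>0 .
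\end{equation}
By the comparison in \cite{ACCN}, this condition is then equivalent to percolation, so it decides between (a) and (b) for every $\psi$. None of our proofs uses \cite{WLCY}.

The method is to reveal uncertain spins one at a time, until every spin is almost determined. The most likely colors then form a configuration, the \emph{profile}, which takes the place of the family of contours. Erasing the profile lowers the \emph{mean} energy of each bond that it affects, so no geometric information about the couplings is needed. Percolation is used to bound the entropy of the profile.

Several ingredients are borrowed. Conditioning on spins to simplify a measure is the idea of the pinning lemmas \cite{Montanari,RT}. Lemma \ref{lem:guess} uses the halving algorithm of online learning \cite{Littlestone}, a field where Ising priors have also been used \cite{HPG}. Erasing by a group shift is as in \cite{ABFW}. Lemma \ref{lem:swap} is a version of disagreement percolation \cite{vdB} and cluster swapping \cite{Sheffield}. The constrained free energies of section \ref{sec:PS} play the role of Zahradn\'ik's metastable free energies \cite{Zahradnik}.

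Section \ref{sec:prelim} fixes the notation and proves three lemmas on percolation. Profiles and their entropy bound are the subject of section \ref{sec:profiles}, and section \ref{sec:energy} has the energy bounds. Theorems \ref{thm:main} and \ref{thm:decay} are proved in section \ref{sec:pt}, and Theorem \ref{thm:PS} in section \ref{sec:PS}. Section \ref{sec:end} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

For $\Lambda\Subset V$ and $\eta\in\Z_q^V$, let $\Omega^\eta_\Lambda$ be the set of configurations equal to $\eta$ outside $\Lambda$. Let $H_\Lambda$ be the sum of the terms of \eqref{eq:H} that involve a site of $\Lambda$, and let $\mu^\eta_{\Lambda,\beta}$ be the probability measure on $\Omega^\eta_\Lambda$ proportional to $e^{-\beta H_\Lambda}$. A \emph{Gibbs measure} is a probability measure with these conditional laws. Since the interaction is absolutely summable, every limit point of $\mu^\eta_{\Lambda,\beta}$ as $\Lambda\uparrow V$ is a Gibbs measure \cite[Chapter 4]{Georgii}. A bond \emph{leaves} $D$ if exactly one of its ends is in $D$.

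In the translation-invariant setting we put $\Lambda_n=[0,n)^d\cap\Z^d$. Summability gives $F_{\Lambda_n}=o(n^d)$. Let $\Ent$ denote Shannon entropy and $\nu_D$ the marginal of $\nu$ on $D$. For translation-invariant $\nu$, set $\ent(\nu)=\lim_nn^{-d}\Ent(\nu_{\Lambda_n})$ and
\begin{equation}\label{eq:f}
f(\nu)=\frac12\sum_yJ_{0y}\,\nu\big(\psi_{0y}(\sigma_0,\sigma_y)\big)-\nu(h_{\sigma_0})-\beta^{-1}\ent(\nu).
\end{equation}
We use the following standard facts \cite[Chapters 14 and 15]{Georgii}.
\begin{enumerate}
\item[(G1)] The function $\ent$ is upper semicontinuous, and $\Ent(\nu_D)\geq|D|\ent(\nu)$ for every $D\Subset\Z^d$.
\item[(G2)] The translation-invariant Gibbs measures are exactly the minimizers of $f$.
\item[(G3)] Every translation-invariant Gibbs measure is a mixture of ergodic Gibbs measures.
\end{enumerate}

The hypothesis $\theta(t_0)\geq3/4$ enters the proofs only through the next two lemmas.

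\begin{lemma}\label{lem:ising}
Let $X$ be a random subset of $\Lambda\Subset V$ with law $\pi(X)\propto e^{-2t_0F_X}$. For all $D,M\subset\Lambda$,
\[
\pi(X\cap M=D\cap M)\geq e^{-2t_0F_D}(3/4)^{|M|}.
\]
\end{lemma}
\begin{proof}
The bijection $X\mapsto X\triangle D$ increases $F_X$ by at most $F_D$, so it suffices to treat $D=\emptyset$. Collapse $\Lambda^c$ to one vertex, adding up parallel couplings. Then $X$ is the set of minus spins of an Ising model on a finite graph, with a plus spin at that vertex. Its random-cluster measure has parameters $p_e=1-e^{-2t_0J_e}$. It dominates independent percolation with parameters $p_e/(2-p_e)=\tanh(t_0J_e)\geq1-e^{-t_0J_e}$; see \cite{ACCN}. Sites connected to $\Lambda^c$ carry plus spins. Hence, by the Harris inequality,
\[
\pi(X\cap M=\emptyset)\geq\PP_{t_0}(x\leftrightarrow\Lambda^c\text{ for all }x\in M)\geq(3/4)^{|M|}.\qedhere
\]
\end{proof}

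\begin{lemma}\label{lem:cut}
We have $\kappa(\{x\})\geq1/t_0$ for every $x$, and $\sup_{A\Subset D}\kappa(A)=\infty$ for every infinite $D\subset V$.
\end{lemma}
\begin{proof}
Closing all the bonds that leave a finite superset of $A$ shows that
\[
e^{-t_0\kappa(A)}\leq\PP_{t_0}(\text{no site of $A$ is in an infinite cluster}).
\]
For $A=\{x\}$ the right side is at most $1/4$, which gives the first claim. If $D$ is infinite, the event that infinitely many of its sites are in infinite clusters has probability at least $3/4$, by Fatou's lemma. Changing one bond changes the union of the infinite clusters by a finite set. So this is a tail event, and it has probability $1$. The right side above therefore tends to $0$ as $A\uparrow D$.
\end{proof}

Given configurations $\sigma^1,\sigma^2$ and a bond configuration $\omega$, let $W=\{x:\sigma^1_x\neq\sigma^2_x\}$. For $x\in W$, let $C_x$ be the set of sites joined to $x$ by an open path inside $W$. For $x\notin W$ put $C_x=\emptyset$. The next lemma holds for all couplings and fields.

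\begin{lemma}\label{lem:swap}
Let $\nu^1,\nu^2$ be Gibbs measures of the same model. If every $C_x$ is finite almost surely under $\nu^1\otimes\nu^2\otimes\PP_{2\beta}$, then $\nu^1=\nu^2$, and this measure is extremal.
\end{lemma}
\begin{proof}
For $e=\{x,y\}$ put
\[
u_e=\beta J_e\big[\psi_{xy}(\sigma^1_x,\sigma^1_y)+\psi_{xy}(\sigma^2_x,\sigma^2_y)\big],\qquad
v_e=\beta J_e\big[\psi_{xy}(\sigma^1_x,\sigma^2_y)+\psi_{xy}(\sigma^2_x,\sigma^1_y)\big].
\]
Given the spins, mark each bond independently with probability $1-e^{-(v_e-u_e)^+}$. This is at most $1-e^{-2\beta J_e}$, and it vanishes unless $e\subset W$. Fix $A\Subset V$, and let $\widehat A$ consist of $A$ and all sites joined to it by marked paths. By the hypothesis, $\widehat A$ is almost surely finite.

Let $A\subset\Delta\Subset V$, and condition on both configurations outside $\Delta$. We claim that the joint weight of the spins in $\Delta$ and the event $\{\widehat A=\Delta\}$ is unchanged when $\sigma^1$ and $\sigma^2$ are exchanged on $\Delta$. The exchange preserves the field terms, and it preserves $u_e$ and $v_e$ for $e\subset\Delta$. For a bond leaving $\Delta$ it interchanges $u_e$ and $v_e$. Such a bond must be unmarked, so it contributes $e^{-u_e-(v_e-u_e)^+}=e^{-\max\{u_e,v_e\}}$. This proves the claim. Summing over $\Delta$, we find that $\sigma^1$ and $\sigma^2$ have the same law on $A$. Hence $\nu^1=\nu^2$.

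If $\nu^1=(\nu'+\nu'')/2$ with $\nu',\nu''$ Gibbs, then $\nu'\otimes\nu''\ll\nu^1\otimes\nu^2$. So the hypothesis holds for $\nu',\nu''$, and $\nu'=\nu''$.
\end{proof}

\section{Profiles}\label{sec:profiles}

In this section and the next, the couplings percolate uniformly, $\beta\geq\beta_0$, and we fix $\Lambda\Subset V$ and a color $r$. We identify $\Z_q^\Lambda$ with $\Omega^r_\Lambda$ and set
\[
\eps=\frac m{24},\qquad \cE(s)=\sum_{\{x,y\}\subset V}J_{xy}\one_{\{s_x\neq s_y\}}\quad\text{for }s\in\Omega^r_\Lambda .
\]

\begin{definition}[Profiles]
Let $\rho$ be a probability measure on $\Omega^r_\Lambda$. A site $x$ is \emph{undecided} for $\rho$ if $\rho(\sigma_x=a)<1-\eps$ for every color $a$. If no site is undecided, the unique $s\in\Omega_\Lambda^r$ with $\rho(\sigma_x=s_x)\geq1-\eps$ for all $x$ is the \emph{profile} of $\rho$.
\end{definition}

\begin{definition}[Explorations]
Let $\sigma$ have law $\rho$, and let $\xi$ be an independent random variable with finitely many values. An \emph{exploration} of $\rho$ reveals the spins at distinct sites of $\Lambda$, one at a time. The next site and the decision to stop are functions of $\xi$ and of the spins already revealed. It may stop only when $\rho$, conditioned on the revealed spins, has a profile.
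\end{definition}

For fixed $\xi$, a given history occurs exactly when $\sigma$ belongs to the cylinder specified by the spins revealed in it. The conditional law of $\sigma$, given $\xi$ and the history, is therefore $\rho$ conditioned on that cylinder. To \emph{settle} means to reveal the first undecided site of the current conditional law, in a fixed order of $\Lambda$, and to repeat until there is none.

For any exploration we write $L$ for the final cylinder and $s$ for the profile of $\rho(\cdot\mid L)$. Note that $s_x=\sigma_x$ at every revealed site. Let $U$ be the number of steps at which the revealed site was undecided for the current conditional law, and $N$ the number of other steps. We use $\Pb$ and $\Eb$ for the joint law of all the variables involved, and we put
\[
I=\Eb[-\log\rho(L)].
\]
The bound on $I$ below replaces the counting of contours. It rests on a deterministic lemma.

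\begin{lemma}\label{lem:guess}
Distinct sites $x_1,x_2,\dots$ of $\Lambda$ are presented, and the color of an unknown $s\in\Omega^r_\Lambda$ at each of them must be guessed before it is shown. There is a rule for guessing $s_{x_k}$, using only $x_1,\dots,x_k$ and $s_{x_1},\dots,s_{x_{k-1}}$, that makes at most $10\,t_0\,\cE(s)$ mistakes, for every $s$ and every sequence of sites.
\end{lemma}
\begin{proof}
Fix $a\neq r$ and let $D_a=\{x:s_x=a\}\subset\Lambda$. We first guess only whether each site belongs to $D_a$. Let $M$ be the set of sites where this question has been answered wrongly so far. With $\pi$ as in Lemma \ref{lem:ising}, answer yes at the next site $x$ if and only if
\[
\pi(x\in X\mid X\cap M=D_a\cap M)>1/2 .
\]
A wrong answer adds $x$ to $M$ and multiplies $\pi(X\cap M=D_a\cap M)$ by at most $1/2$. Thus $2^{-|M|}\geq e^{-2t_0F_{D_a}}(3/4)^{|M|}$ at all times. Since $\log(3/2)>2/5$, this gives $|M|\leq5t_0F_{D_a}$.

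Run these $q-1$ rules side by side, each with its own set $M$. Guess $a$ if the rule for $a$ is the only one that answers yes, and guess $r$ in all other cases. This guess is right whenever all the rules are right. Finally, $\sum_{a\neq r}F_{D_a}\leq2\cE(s)$.
\end{proof}

\begin{proposition}\label{prop:entropy}
Every exploration of every probability measure $\rho$ on $\Omega^r_\Lambda$ satisfies
\[
I\leq\frac{m\beta_0}{4}\,\Eb[\cE(s)]+\frac m{48}\,\Eb[N].
\]
\end{proposition}
\begin{proof}
Let $\delta=m/96$. For fixed $\xi$ the histories form a finite tree, whose leaves correspond to the final cylinders. Apply the rule of Lemma \ref{lem:guess} along each history. Give a step the weight $e^{-\delta}$ if the revealed color is the guessed one, and $\delta/(2q)$ otherwise. Let $w(L)$ be the product of the weights along the history leading to $L$.

The weights at each node of the tree add up to at most $e^{-\delta}+\delta/2\leq1$, so $\sum_Lw(L)\leq1$. Jensen's inequality then gives $\Eb[\log(w(L)/\rho(L))]\leq0$. The revealed colors agree with the final profile $s$, so there are at most $10t_0\cE(s)$ wrong guesses. Hence
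\[
I\leq\Eb[-\log w(L)]\leq\delta\,\Eb[U+N]+10t_0\log\frac{2q}{\delta}\;\Eb[\cE(s)].
\]
On the other hand, $\rho(L)$ is the product of the conditional probabilities of the revealed colors, so $\rho(L)\leq(1-\eps)^U\leq e^{-\eps U}$. Therefore $\delta\Eb[U]\leq(\delta/\eps)I\leq I/2$. Absorb this term in the left side, and use $20t_0\log(2q/\delta)=m\beta_0/4$.
\end{proof}

\section{Energy Bounds}\label{sec:energy}

The following property is our substitute for the Peierls condition.

\begin{definition}
Let $K\geq0$. A probability measure on $\Omega^r_\Lambda$ is \emph{$K$-stable} if each of its explorations satisfies $\frac34m\beta\,\Eb[\cE(s)]\leq I+K$.
\end{definition}

Since $\beta\geq\beta_0$, Proposition \ref{prop:entropy} shows that every exploration of a $K$-stable measure satisfies
\begin{equation}\label{eq:key}
\frac{m\beta}2\,\Eb[\cE(s)]\leq\frac m{48}\,\Eb[N]+K .
\end{equation}

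\begin{proposition}\label{prop:shift}
Suppose that the interaction is symmetric and that \eqref{eq:field} holds. Let $\Lambda'\subset\Lambda$, let $\mu=\mu^r_{\Lambda',\beta}$, and let $B$ be an event with $\mu(B)>0$. Then $\rho=\mu(\cdot\mid B)$ is $K$-stable with $K=-\log\mu(B)$.
\end{proposition}
\begin{proof}
Consider an outcome $L$ of an exploration and put $G=B\cap L$. The profile $s$ of $\mu(\cdot\mid G)$ equals $r$ outside $\Lambda'$, so
\[
\tau(\sigma)_x=\sigma_x-s_x+r
\]
defines a bijection of $\Omega^r_{\Lambda'}$. By symmetry, $\tau$ does not change the energy of a bond with $s_x=s_y$.

Suppose that $s_x\neq s_y$. With probability at least $1-2\eps$ under $\mu(\cdot\mid G)$, the configurations $\sigma$ and $s$ agree at $x$ and at $y$. In that case $\tau$ lowers the energy of the bond by at least $mJ_{xy}$. In any case it raises it by at most $J_{xy}$. The mean decrease is thus at least $(m-4\eps)J_{xy}=\frac56mJ_{xy}$.

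The field term changes only on $\{s\neq r\}$, and by at most $\frac m{12}F_{\{s\neq r\}}\leq\frac m{12}\cE(s)$. By Jensen's inequality,
\[
1\geq\mu(\tau G)=\mu(G)\,\mu\big(e^{\beta(H_{\Lambda'}-H_{\Lambda'}\circ\tau)}\,\big|\,G\big)\geq\mu(B)\,\rho(L)\,e^{\frac34m\beta\cE(s)} .
\]
Take logarithms and then expectations.
\end{proof}

The next proposition controls the clusters $C_x$ of Lemma \ref{lem:swap}. It does not use symmetry.

\begin{proposition}\label{prop:two}
Let $\rho^1,\rho^2$ be $K$-stable measures on $\Omega^r_\Lambda$, let $A\subset\Lambda$, and let $(\sigma^1,\sigma^2,\omega)$ have law $\rho^1\otimes\rho^2\otimes\PP_{2\beta}$. There are explorations of $\sigma^1$ and $\sigma^2$, with final profiles $s^1,s^2$, such that the set $D=\{s^1\neq s^2\}$ contains $C_x$ for every $x\in A$, and
\[
\Eb[F_D]\leq\Eb[\cE(s^1)+\cE(s^2)]\leq\frac{|A|}{6\beta}+\frac{8K}{m\beta}.
\]
\end{proposition}
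\begin{proof}
Since $W\subset\Lambda$, we only need the bonds inside $\Lambda$. Reveal both configurations on $A$ and settle both. Whenever both are settled, let $D$ be the set where the two current profiles differ. As long as some untested bond $e\subset\Lambda$ leaves $D$, take the first one and \emph{test} it, that is, look at $\omega_e$. If $e$ is open, reveal both configurations at the ends of $e$, where this has not yet been done, and settle both again.

Each bond is tested at most once, so the procedure ends. It is an exploration of $\sigma^1$, with $\xi$ consisting of $\sigma^2$ and the bonds inside $\Lambda$. In the same way it is an exploration of $\sigma^2$. If $O$ is the number of tested bonds that are open, both explorations have $N\leq|A|+2O$.

The sets $D$ and $W$ agree at the sites revealed in both configurations. At the end, these sites include $A$ and the ends of all open bonds inside $\Lambda$ that leave $D$. So an open path inside $W$ that starts in $A$ starts in $D$ and cannot leave it. This proves that $C_x\subset D$ for $x\in A$. Also, $s^1$ or $s^2$ takes two values on any bond leaving $D$, so $F_D\leq\cE(s^1)+\cE(s^2)$.

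We now bound $\Eb[O]$. Given any history, the two configurations are independent, each conditioned on its own cylinder, and the untested bonds keep their original law. Hence, whenever both are settled, the conditional probability that $e$ leaves $W$ is at least $1-4\eps$ if $e$ leaves the current $D$, and at most $4\eps$ otherwise. Let $T_e$ be the event that $e$ is tested. Conditioning first at the moment of the test, and then at the end, we get
\[
(1-4\eps)\Pb(T_e)\leq\Pb(T_e,\ e\text{ leaves }W)\leq\Pb(e\text{ leaves the final }D)+4\eps\,\Pb(T_e).
\]
Put $Y=\Eb[\cE(s^1)+\cE(s^2)]$. Since $1-8\eps\geq2/3$,
\[
\Eb[O]=\sum_e(1-e^{-2\beta J_e})\Pb(T_e)\leq3\beta\,\Eb[F_D]\leq3\beta Y .
\]
Adding \eqref{eq:key} for the two explorations gives $\frac{m\beta}2Y\leq\frac m{24}(|A|+6\beta Y)+2K$, which rearranges to the claim.
\end{proof}

\section{Phase Transition}\label{sec:pt}

\subsection{The criterion}

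\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:decay}]
In (a) and (b) we allow any field satisfying \eqref{eq:field}.

(a) We may assume $A\subset\Lambda$. Let $B$ be the event in \eqref{eq:main}, and explore $\mu^r_{\Lambda,\beta}(\cdot\mid B)$ by settling it, so that $N=0$. The final profile differs from $r$ at every site of $A$. Therefore $\cE(s)\geq F_{\{s\neq r\}}\geq\kappa(A)$. Proposition \ref{prop:shift} and \eqref{eq:key} give
\[
\frac{m\beta}2\,\kappa(A)\leq-\log\mu^r_{\Lambda,\beta}(B).
\]
The bound for a single site follows from Lemma \ref{lem:cut}.

(b) For $i=1,2$ let $\nu^i$ be a limit of $\mu^r_{\Lambda^i_k,\beta}$ along a sequence $\Lambda^i_k\uparrow V$. Fix $x$. For large $k$, apply Proposition \ref{prop:two} to these two finite-volume measures, with $\Lambda=\Lambda^1_k\cup\Lambda^2_k$ and $A=\{x\}$. By Proposition \ref{prop:shift} we can take $K=0$. The quadruples $(\sigma^1,\sigma^2,\omega,D)$ lie in a compact metrizable product space, so their laws converge along a subsequence. In the limit, $(\sigma^1,\sigma^2,\omega)$ has law $\nu^1\otimes\nu^2\otimes\PP_{2\beta}$.

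The event $\{C_x\subset D\}$ is closed, since its failure is witnessed by a finite path. So it has probability $1$ in the limit. The function $D\mapsto\sup_{A'\Subset D}\kappa(A')$ is lower semicontinuous, and it is at most $F_D$ when $D$ is finite. Its mean in the limit is therefore at most $1/(6\beta)$. By Lemma \ref{lem:cut}, $D$ is almost surely finite, and so is $C_x$. Lemma \ref{lem:swap} shows that $\nu^1=\nu^2$ and that this measure is extremal. By compactness $\mu^r_\beta$ exists. The $q$ limits are distinct because $\mu^r_\beta(\sigma_x=r)>1/2$ by (a).

(c) Here $h=0$. Given $\sigma$ with law $\mu^r_{\Lambda,\beta}$, open each bond independently with probability
\[
1-e^{-\beta J_{xy}(1-\psi_{xy}(\sigma_x,\sigma_y))}\leq1-e^{-\beta J_{xy}}.
\]
Let $x\in\Delta\subset\Lambda$, and consider the joint weight of $\sigma$ and the event that the cluster of $x$ is $\Delta$. Each bond $e$ leaving $\Delta$ contributes $e^{-\beta J_e}$, whatever the spins are. So this weight is unchanged when $1$ is added to all spins in $\Delta$, and $\sigma_x$ is uniform on that event. Hence $\mu^r_{\Lambda,\beta}(\sigma_x=r)\leq1/q+\PP_\beta(x\leftrightarrow\Lambda^c)$. Letting $\Lambda\uparrow V$ and taking the infimum over $x$ gives $\theta(\beta)>0$.
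\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Zd}]
Each site lies in a copy of $\Z^2$ whose bonds are closed under $\PP_{2/J}$ with probability at most $e^{-2}$. Counting dual circuits gives $1-\theta(2/J)\leq\sum_{k\geq2}k\,3^{2k-1}e^{-4k}<1/4$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

For the Potts model, percolation from a single site implies order at that site. This fails for general symmetric interactions. In both propositions below, $h=0$.

\begin{proposition}
There are couplings with $\lim_{t\to\infty}\PP_t(x\leftrightarrow\infty)=1$ for every $x$, a symmetric interaction with $q=6$, and a site $u_0$, such that $\inf_\Lambda\mu^r_{\Lambda,\beta}(\sigma_{u_0}=r)\leq1/3$ for every $\beta>0$.
\end{proposition}
\begin{proof}
Take sites $u_0,u_1,\dots$, and join $u_{k-1}$ to $u_k$ by $k^4$ internally disjoint paths of three bonds, each bond with coupling $1/k$. For $t\geq1$, the probability that none of these paths is open is at most $e^{-k/8}$, and it tends to $0$ as $t\to\infty$. Dominated convergence gives the claim about percolation.

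Let $\psi(a,b)=g(a-b)$, where $g(0)=0$, $g(\pm2)=1$, and $g=1/6$ on the odd elements of $\Z_6$. The function $w_k=e^{-\eta g}$, with $\eta=\beta/k$, has Fourier coefficients
\[
\widehat w_k(j)=1-e^{-\eta}\quad(j=1,2,4,5),\qquad\widehat w_k(3)=1+2e^{-\eta}-3e^{-\eta/6}.
\]
By Fourier inversion, the triple convolution $w_k^{*3}$ is constant on the odd elements. Up to $O(\eta^4)$, the quantity $6w_k^{*3}(a)-\widehat w_k(0)^3$ equals $\frac58\eta^3$ at $a=0$, $\frac{27}8\eta^3$ at odd $a$, and $-\frac{43}8\eta^3$ at $a=\pm2$. So for large $k$ the maximum of $w_k^{*3}$ is attained at three points.

Let $\Lambda$ consist of all the sites that come before $u_n$. Under $\mu^r_{\Lambda,\beta}$ the increments $\sigma_{u_{k-1}}-\sigma_{u_k}$, $k\leq n$, are independent, with laws proportional to $(w_k^{*3})^{k^4}$. For large $n$ the last increment has no atom larger than $1/3$. The same is then true of their sum $\sigma_{u_0}-r$.
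\end{proof}

\begin{proposition}
Among symmetric models on $\Z^2$ whose nearest-neighbor couplings equal $1$, for which one may take $t_0=2$, the bound \eqref{eq:main} can fail
\begin{enumerate}
\item[(i)] at $\beta=\log(q-1)/(4m)$, for every $q\geq6$ and every $m$;
\item[(ii)] at $\beta=\log(1/m)/(32m)$, for $q=66$ and every sufficiently small $m$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take no other couplings, $\psi(a,b)=m\one_{\{a\neq b\}}$, and $A=\Lambda=\{0\}$. The left side of \eqref{eq:main} is $1/2$, and the right side is $(q-1)^{-1/2}$.

(ii) Let $\psi(a,b)=g(a-b)$, where $g(0)=0$, $g(\pm1)=m$, $g(\pm2)=1$, and $g=\sqrt m$ elsewhere. Add the coupling $1/\beta$ on each bond $\{x,x+Re_1\}$, where $R\geq3$. The implicit constants below do not depend on $R$. Suppose that \eqref{eq:main} holds with $r=0$. Taking a limit and averaging over translations, we get a translation-invariant Gibbs measure $\nu$ that obeys the same bounds. Put $Z=\sigma_0-\sigma_{Re_1}$.

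By (G2) and comparison with a constant configuration, $f(\nu)\leq0$. So the energy per site is at most $\beta^{-1}\log q=O(m)$, and two neighbors differ by more than one unit with probability $O(\sqrt m)$. A straight segment of $16$ sites has $\kappa\geq32$, so it contains no zero spin with probability at most $\sqrt m$. Thus $\sigma_0\in\{-15,\dots,15\}$ except with probability $O(\sqrt m)$, and $\nu(Z=33\pm2)=O(\sqrt m)$.

For small $m$, the spins at $0$, at $Re_1$ and at their eight nearest neighbors all vanish with probability at least $1/2$. Changing $(\sigma_0,\sigma_{Re_1})$ to $(1,-1)$ then raises $\beta H$ by at most $8m\beta+3$. Hence $\nu(Z=2)\geq\frac12e^{-3}m^{1/4}$.

Now add $33$ to every spin with $\lfloor x_1/R\rfloor$ odd, and average over translations. The entropy per site does not decrease. The energy per site changes by at most
\[
\frac1R+\frac1\beta\,\nu\big(g(Z+33)-g(Z)\big)\leq\frac1R+\frac1\beta\Big(O(\sqrt m)-\frac12e^{-3}m^{1/4}\Big).
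\]
This is negative if $m$ is small and then $R$ is large, which contradicts (G2).
\end{proof}

\section{Application: models without symmetry}\label{sec:PS}

We now work in the setting of Theorem \ref{thm:PS}, still with $\eps=m/24$. The shift $\tau$ is no longer available, so we prove stability by comparing free energies. Let $\mathcal M_a$ be the compact set of translation-invariant probability measures with $\nu(\sigma_0=a)\geq1-\eps$, and define
\[
f_a=f_a(h)=\min_{\nu\in\mathcal M_a}f(\nu).
\]
The minimum exists by (G1). For a probability measure $\rho$ on $\Z_q^D$, $D\Subset\Z^d$, let
\[
\cF_D(\rho)=\rho\Big(\sum_{\{x,y\}\subset D}J_{xy}\psi_{xy}(\sigma_x,\sigma_y)-\sum_{x\in D}h_{\sigma_x}\Big)-\beta^{-1}\Ent(\rho).
\]

\subsection{Stability of the Gibbs measures}

\begin{lemma}\label{lem:domain}
If $\rho(\sigma_x=a)\geq1-\eps$ for all $x\in D$, then $\cF_D(\rho)\geq|D|f_a-2\eps F_D$.
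\end{lemma}
\begin{proof}
After a translation, $D\subset\Lambda_n$ for some $n$. Let $\widetilde D=D+n\Z^d$, and choose $\nu\in\mathcal M_a$ with $f(\nu)=f_a$. Sample a configuration from $\nu$, and overwrite it on the sets $D+nz$, $z\in\Z^d$, with independent samples of $\rho$. Call the resulting periodic law $\nu'$, and let $\bar\nu\in\mathcal M_a$ be the average of its $n^d$ translates.

By (G1), $\Ent(\nu'_{\Lambda_{kn}})\geq k^d[\Ent(\rho)+(n^d-|D|)\ent(\nu)]$. A translation by a vector of $\Lambda_n$ changes the left side by $O(k^{d-1})$. Concavity of the entropy then gives
\[
n^d\ent(\bar\nu)\geq\Ent(\rho)+(n^d-|D|)\ent(\nu).
\]

The pair energy of $\bar\nu$ per site, multiplied by $n^d$, is $\frac12\sum_{x\in\Lambda_n}\sum_yJ_{xy}\nu'(\psi_{xy})$. The terms with $x,y\in D$ give the pair energy of $\rho$. Since $\psi\geq0$, the terms with $x,y\notin\widetilde D$ give at most $n^d-|D|$ times the pair energy of $\nu$ per site. The remaining terms have either $x\in D$, $y\notin D$, or $x\in\Lambda_n\setminus D$, $y\in\widetilde D$. The first family has total coupling $F_D$, and by periodicity the second has total coupling at most $F_D$. Since $\nu'(\psi_{xy})\leq2\eps$ for every bond, together they contribute at most $2\eps F_D$. The field terms split exactly between $\rho$ and $\nu$. Altogether,
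\[
n^df_a\leq n^df(\bar\nu)\leq\cF_D(\rho)+(n^d-|D|)f_a+2\eps F_D.\qedhere
\]
\end{proof}

As before, we identify $\Z_q^\Lambda$ with $\Omega_\Lambda^r$. The choice of $r$ plays no role.

\begin{proposition}\label{prop:stable}
If $\nu$ is a translation-invariant Gibbs measure and $\Lambda\Subset\Z^d$, then $\nu_\Lambda$ is $K$-stable with $K=\beta F_\Lambda$.
\end{proposition}
\begin{proof}
Let $\rho$ be a measure on $\Z_q^\Lambda$ with profile $s$. Put $D_a=\{x\in\Lambda:s_x=a\}$, and let $\cE^\circ$ be the part of $\cE(s)$ that comes from bonds inside $\Lambda$. Then $\sum_aF_{D_a}=2\cE^\circ+F_\Lambda$ and $\cE(s)\leq\cE^\circ+F_\Lambda$. By (G2), $f_a\geq f(\nu)$ for every $a$. Subadditivity of the entropy and Lemma \ref{lem:domain} give
\begin{align*}
\cF_\Lambda(\rho)&\geq\sum_a\cF_{D_a}(\rho_{D_a})+m(1-2\eps)\cE^\circ\\
&\geq|\Lambda|f(\nu)+(m-6\eps)\cE^\circ-2\eps F_\Lambda\ \geq\ |\Lambda|f(\nu)+\tfrac34m\,\cE(s)-F_\Lambda .
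\end{align*}
Apply this to $\rho=\nu_\Lambda(\cdot\mid L)$, where $L$ is the final cylinder of an exploration. The chain rule for the entropy, used for each value of $\xi$, gives
\[
\Eb\big[\cF_\Lambda(\nu_\Lambda(\cdot\mid L))\big]=\cF_\Lambda(\nu_\Lambda)+\beta^{-1}I\leq|\Lambda|f(\nu)+\beta^{-1}I .
\]
The last inequality follows from $\psi\geq0$ and (G1). Comparing the two displays proves the proposition.
\end{proof}

\subsection{The phase diagram}

We first show that a profile of low energy can hardly use a color that the measure does not favor.

\begin{lemma}\label{lem:ergodic}
Let $\nu$ be ergodic, with $\nu\notin\mathcal M_a$. There is a function $\gamma$, with $\gamma(\eta)\to0$ as $\eta\downarrow0$, such that for any explorations of the measures $\nu_{\Lambda_n}$, $n\geq1$,
\[
\limsup_nn^{-d}\,\Eb[\cE(s)]\leq\eta\quad\Longrightarrow\quad\limsup_nn^{-d}\,\Eb\big|\{x\in\Lambda_n:s_x=a\}\big|\leq\gamma(\eta).
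\]
\end{lemma}
\begin{proof}
Let $p=\nu(\sigma_0=a)<1-\eps$ and fix $R$. For $x+\Lambda_R\subset\Lambda_n$, let $Y_x$ be the fraction of the sites of $x+\Lambda_R$ where $\sigma=a$. Let $G_x$ be the event that $s=a$ on all of $x+\Lambda_R$. This event is determined by $\xi$ and $L$, and on it $\Eb[Y_x\mid\xi,L]\geq1-\eps$. Hence
\[
\Pb(G_x)\leq c_R:=\frac{\nu(|Y_0-p|)}{1-\eps-p},
\]
and $c_R\to0$ by the mean ergodic theorem.

Since $\{x:J_{0x}>0\}$ generates $\Z^d$, some finite set $P_R$ of bonds with positive couplings connects all the sites of $\Lambda_R$. If $s$ is not constant on $x+\Lambda_R$, it takes two values on a bond of $x+P_R$. The number of such $x$ is at most $c'_R\,\cE(s)$, where $c'_R=|P_R|/\min_{e\in P_R}J_e$. Only $o(n^d)$ sites $x\in\Lambda_n$ have $x+\Lambda_R\not\subset\Lambda_n$. So we can take $\gamma(\eta)=\inf_{R\geq2}(c_R+c'_R\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
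In case (b), translation invariance shows that $\PP_{2\beta}$ has no infinite cluster, and Lemma \ref{lem:swap} gives uniqueness. We prove (a) in four steps.

\emph{Step 1: every ergodic Gibbs measure $\nu$ belongs to some $\mathcal M_a$.} Explore $\nu_{\Lambda_n}$ by settling it. Proposition \ref{prop:stable} and \eqref{eq:key} give $\Eb[\cE(s)]\leq2F_{\Lambda_n}/m=o(n^d)$. If $\nu$ belonged to no $\mathcal M_a$, Lemma \ref{lem:ergodic} would give vanishing density in $s$ to each of the $q$ colors, which is impossible.

\emph{Step 2: each $\mathcal M_a$ contains at most one ergodic Gibbs measure, and that measure is extremal.} Let $\nu^1,\nu^2\in\mathcal M_a$ be ergodic Gibbs measures, possibly equal. Sample $(\sigma^1,\sigma^2,\omega)$ from $\nu^1\otimes\nu^2\otimes\PP_{2\beta}$, and let $\vartheta=\Pb(|C_0|=\infty)$. Fix $p\in(0,1)$, and let $A$ contain each site of $\Lambda_n$ with probability $p$, independently of everything else. For each value of $A$, apply Proposition \ref{prop:two} to the restrictions to $\Lambda_n$, with $K=\beta F_{\Lambda_n}$. Including $A$ in $\xi$, we obtain explorations with
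\[
\limsup_nn^{-d}\,\Eb[\cE(s^i)]\leq\frac p{6\beta},\qquad i=1,2.
\]
At each site of $D$, one of $s^1,s^2$ differs from $a$. Applying Lemma \ref{lem:ergodic} to both measures and to all the colors other than $a$, we get
\begin{equation}\label{eq:density}
\lim_{p\downarrow0}\ \limsup_nn^{-d}\,\Eb|D|=0 .
\end{equation}

On the other hand, let $C^n_x$ be the cluster $C_x$ computed inside $\Lambda_n$. If $C^n_x$ meets $A$, then $x\in D$. So $\Pb(x\in D)\geq\Pb(|C^n_x|\geq k)-(1-p)^k$ for every $k$. The event $|C_x|\geq k$ is witnessed by finitely many sites, so translation invariance gives
\[
\liminf_nn^{-d}\sum_{x\in\Lambda_n}\Pb(|C^n_x|\geq k)\geq\vartheta .
\]
Letting $k\to\infty$, we find $\liminf_nn^{-d}\Eb|D|\geq\vartheta$ for every $p$. By \eqref{eq:density}, $\vartheta=0$, and Lemma \ref{lem:swap} applies.

\emph{Step 3: the colors that occur.} Define $\lambda_a(h)=f_a(h)-\min_bf_b(h)$. An ergodic Gibbs measure exists by (G1)--(G3), so Step 1 and (G2) give $\min_bf_b=\min f$. By (G2) again, $\lambda_a(h)=0$ if and only if $\mathcal M_a$ contains a Gibbs measure. By (G3), this happens if and only if $\mathcal M_a$ contains an ergodic Gibbs measure. The sets $\mathcal M_a$ are disjoint, so Steps 1 and 2 give the stated classification.

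\emph{Step 4: the map $\lambda$.} Write $f_a(h)=-h_a+g_a(h)$. If $f^0$ denotes \eqref{eq:f} with zero field, then
\[
g_a(h)=\min_{\nu\in\mathcal M_a}\Big[f^0(\nu)-\sum_{b\neq a}\nu(\sigma_0=b)(h_b-h_a)\Big].
\]
Hence $|g_a(h)-g_a(h')|\leq\eps\osc(h-h')$. So $g=(g_a)_a$ induces a map of $\R^q/\R\one$ into itself with Lipschitz constant at most $2\eps\leq1/12$ for the norm $\osc$. By the contraction principle, $h\mapsto-h+g(h)$ is a bi-Lipschitz bijection of this space. The map $v\mapsto v-(\min_av_a)\one$ is a bi-Lipschitz bijection from $\R^q/\R\one$ onto the boundary of $[0,\infty)^q$, and $\lambda$ is the composition of the two.

Finally, $h^*=g(h^*)$ modulo constants, and $-\beta^{-1}\log q\leq g_a(0)\leq0$ for all $a$. Therefore $(1-2\eps)\osc(h^*)\leq\beta^{-1}\log q$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

For the ferromagnets \eqref{eq:ferro}, uniform order in the symmetric case, and coexistence in the translation-invariant case, depend on the couplings alone. The sign of the couplings is essential. An antiferromagnetic tail with $d<\alpha\leq d+1$ destroys the spontaneous magnetization of the nearest-neighbor Ising model \cite{BCK}.

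Contour methods still give information that we do not obtain. We construct no cluster expansion, so we prove no rate for the decay of correlations and no regularity of the coexistence surfaces beyond the Lipschitz property. We also do not treat the random fields considered in \cite{ABFW}, since condition \eqref{eq:field} fails for them. It would be interesting to know whether profiles can handle random fields for arbitrary couplings and arbitrary $\varphi$.

\end{document}
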